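\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{problem}{The criterion problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Dinf}{\mathcal{D}^{\infty}}
\newcommand{\gcal}{\mathscr{G}}
\newcommand{\Ge}{\geqslant}
\newcommand{\Le}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{\mathbb{Z}_{+}}
\newcommand{\ab}{\boldsymbol{a}}
\newcommand{\fb}{\boldsymbol{f}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\is}[2]{\langle #1,#2\rangle}
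\newcommand{\step}[2]{\par\medskip{\sc Step #1}. {\em #2}.\par\nopagebreak}

\title[Hankel tests and subnormality on one-circuit graphs]
{Hankel tests, Halmos--Bram positivity and subnormality of
composition operators on one-circuit graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel showed that a
composition operator on the directed graph formed by a circuit of
length $p\Ge2$ and one infinite branch can generate Stieltjes moment
sequences without being hyponormal. We determine whether further
positivity conditions can restore subnormality. For $p\Ge3$, no finite
list of block Hankel inequalities does so: if all subnormal
composition operators on the graph satisfy the list, then so does a
non-subnormal one, which in addition satisfies the full Halmos--Bram
condition. For $p=2$, the Halmos--Bram condition is equivalent to
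subnormality. For all $p\Ge2$ and $k\Ge0$, there is an operator on the
graph that generates Stieltjes moment sequences and is $k$-hyponormal
but not $(k+1)$-hyponormal. We also list all connected graphs on which
Halmos--Bram positive composition operators are subnormal. Each
counterexample can be made to obey any log-convex growth bound that
violates the Carleman condition, and this is sharp.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}
This paper asks what has to be added to the moment property to make an
unbounded composition operator subnormal. Let $S$ be an operator in a
complex Hilbert space for which
$\Dinf(S)=\bigcap_{n\Ge0}\mathcal D(S^n)$ is dense. It \emph{generates
Stieltjes moment sequences}, or has the \emph{moment property}, if
$\{\|S^nf\|^2\}_{n=0}^\infty$ is a Stieltjes moment sequence whenever
$f\in\Dinf(S)$. For an integer $k\Ge0$, we call $S$
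\emph{$k$-hyponormal} if
\begin{equation}\label{HB}
\sum_{i,j=0}^k\is{S^if_j}{S^jf_i}\Ge0,\quad f_0,\ldots,f_k\in\Dinf(S),
\end{equation}
and \emph{Halmos--Bram positive} if this holds for every $k$. The case
$k=0$ is no restriction. For composition operators, the case $k=1$ is
the usual hyponormality. One always has
\begin{equation}\label{chain}
\text{subnormality}\implies\text{Halmos--Bram positivity}
\implies\text{moment property}.
\end{equation}
For bounded operators the three conditions coincide
\cite{Hal50,Bra55,Lam76}. For unbounded ones the first implication is
strict, as formally normal operators without normal extensions show
(see \cite{Cod65} and \cite[Section~3.2]{BJJS12}). That source of
examples is not available for composition operators, because the
formally normal ones are normal \cite{BJJS14}.

A non-hyponormal composition operator with the moment property was
first found in \cite{JJS12}, on a tree with a vertex of infinite
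valency. Examples on a loop with two infinite branches followed in
\cite{BJJS17}. The recent paper \cite{BJJS26} treats the graph
$\gcal_{1,\kappa}$, which has a circuit $x_0,\ldots,x_\kappa$ of
length $p=\kappa+1$ and a single infinite branch. There the moment
property is shown to imply subnormality for $\kappa=0$, and not even
hyponormality for $\kappa\Ge1$ \cite[Theorems~1.2 and~1.1]{BJJS26}.
All these counterexamples already violate \eqref{HB} with $k=1$. They
do not exclude a criterion for subnormality consisting of the moment
property and a few more inequalities.

On $\gcal_{1,\kappa}$ this possibility can be stated precisely. The
composition operator $C_\phi$ in $L^2(\mu)$ is determined by the
numbers $\gamma_n=\mu(\phi^{-n}(\{x_0\}))$. By a \emph{Hankel test} we
mean a polynomial $W(t)=\sum_lW_lt^l$ whose coefficients are Hermitian
matrices of some finite size. We say that $C_\phi$ \emph{passes} $W$ if
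the infinite block Hankel matrix
\[
\Big[\sum\nolimits_l\gamma_{i+j+l}W_l\Big]_{i,j=0}^\infty
\]
is positive semidefinite. Finitely many tests can be merged into one by
taking their direct sum. The moment property is a Hankel test, and so
is Halmos--Bram positivity (Lemma~\ref{tests}). The same is true of the
sufficient condition for subnormality from \cite{BJJS17}
(Proposition~\ref{suff}). A test is \emph{necessary} for
$\gcal_{1,\kappa}$ if every subnormal composition operator on that
graph passes it.

\begin{problem}
For which $\kappa$ is subnormality of composition operators on
$\gcal_{1,\kappa}$ characterized by a Hankel test? For which $\kappa$
is it characterized by Halmos--Bram positivity?
\end{problem}

The answer to both questions is $\kappa\Le1$. The negative part is our
main result.

\begin{thm}\label{main}
Let $\kappa\Ge2$ and let $W$ be any necessary Hankel test for
$\gcal_{1,\kappa}$. Then there is a discrete measure $\mu$ on
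$X_{1,\kappa}$ such that, with $\phi=\phi_{1,\kappa}$,
\begin{enumerate}
\item[\textup{(i)}] $C_\phi$ is Halmos--Bram positive; in particular,
it generates Stieltjes moment sequences and is hyponormal,
\item[\textup{(ii)}] $C_\phi$ passes $W$,
\item[\textup{(iii)}] $C_\phi$ is not subnormal.
\end{enumerate}
\end{thm}

Theorem~\ref{main} is proved in Subsection~\ref{sec:neg}. The
finiteness built into the notion of a test is essential, since
countably many scalar tests do characterize subnormality
(Remark~\ref{count}). The circuit of length two behaves differently.

\begin{thm}\label{two}
For a composition operator $C_\phi$ on $\gcal_{1,1}$, the following
conditions are equivalent\textup{:}
\begin{enumerate}
\item[\textup{(i)}] $C_\phi$ is subnormal,
\item[\textup{(ii)}] $C_\phi$ is Halmos--Bram positive,
\item[\textup{(iii)}] $C_\phi$ passes the test $\diag(1,t-1)$.
\end{enumerate}
\end{thm}

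In (ii) one cannot stop at any finite order. In fact, under the moment
property the inequalities \eqref{HB} can begin to fail at any
prescribed order.

\begin{thm}\label{order}
For all integers $\kappa\Ge1$ and $k\Ge0$, there is a composition
operator on $\gcal_{1,\kappa}$ that generates Stieltjes moment
sequences and is $k$-hyponormal but not $(k+1)$-hyponormal.
\end{thm}

The case $k=0$ is \cite[Theorem~1.1]{BJJS26}. Bounded weighted shifts
separating the orders of hyponormality are well known (see, e.g.,
\cite{Cur90}), but by Lambert's theorem they lack the moment property.
Theorems~\ref{two} and~\ref{order} are proved in
Subsections~\ref{sec:two} and~\ref{sec:order}.

We next pass from $\gcal_{1,\kappa}$ to arbitrary connected graphs.
Hyponormal composition operators over discrete measure spaces have
surjective symbols \cite[Proposition~3.1.2]{BJJS17}, so only such
symbols are of interest.

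\begin{thm}\label{all}
Let $\phi$ be a surjective self-map of an at most countable set $X$,
and assume that the graph $\gcal$ induced by $\phi$ is connected.
\begin{enumerate}
\item[\textup{(i)}] Halmos--Bram positivity of $C_\phi$ implies its
subnormality for every discrete measure on $X$ if and only if $\gcal$
is a circuit, the two-sided infinite line, $\gcal_{1,0}$ or
$\gcal_{1,1}$.
\item[\textup{(ii)}] Unless $\gcal$ is a circuit, the two-sided
infinite line or $\gcal_{1,0}$, for every $k\Ge1$ there is a discrete
measure on $X$ for which $C_\phi$ generates Stieltjes moment sequences
and is $k$-hyponormal but not $(k+1)$-hyponormal.
\end{enumerate}
\end{thm}

On the three types of graphs excluded in (ii), the moment property
alone is known to give subnormality; see \cite[Remark~3.2.2]{BJJS17},
\cite[Theorems~5 and~7]{SS89} and \cite[Theorem~1.2]{BJJS26}.

Finally, we locate the slowest growth that a counterexample can have.
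Write $h_{\phi^n}(x)=\mu(\phi^{-n}(\{x\}))/\mu(x)$.

\begin{thm}\label{growth}
Let $\{M_n\}_{n=0}^\infty$ be a log-convex sequence of positive
numbers, and consider the bound
\begin{equation}\label{bound}
h_{\phi^n}(x)=O(M_n)\ \text{ as } n\to\infty,\ \text{ for each }x\in X.
\end{equation}
\begin{enumerate}
\item[\textup{(i)}] If $\sum_{n\Ge1}M_n^{-1/(2n)}<\infty$, then the
counterexamples in Theorems~\textup{\ref{main}}, \textup{\ref{order}}
and~\textup{\ref{all}} can be chosen so that \eqref{bound} holds.
\item[\textup{(ii)}] If $\sum_{n\Ge1}M_n^{-1/(2n)}=\infty$, then every
composition operator with a surjective symbol that generates Stieltjes
moment sequences and satisfies \eqref{bound} is subnormal.
\end{enumerate}
\end{thm}

Part (ii) is essentially known (cf.\ \cite[Theorem~41]{BJJS15}) and is
included to show that (i) is sharp. Theorems~\ref{all}
and~\ref{growth} are proved in Section~\ref{sec:other}.

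From \cite{BJJS17,BJJS26} we take the idea of dilating an indeterminate
measure until it can compensate for an atom in $[0,1)$. In place of
Krein and Friedrichs measures we use a lower bound for Hankel forms, of
the kind that characterizes indeterminacy in \cite{BCI02}.
Non-subnormality in Theorem~\ref{main} is certified by a nonnegative
polynomial that is not a sum of squares, built in the manner of Hilbert
\cite{Hil88}. The link between such polynomials and moment problems,
and the duality argument in Lemma~\ref{dual}, go back to
\cite{BCJ79,Sch79}. What makes an arbitrary test $W$ manageable is
Lemma~\ref{key}. It says that, for moment sequences made of an atom at
the origin and a very distant remainder, no necessary test is
asymptotically stronger than the Halmos--Bram test.

\subsection{An indeterminate measure}\label{sec:beta}
We put $\N=\{1,2,\ldots\}$ and $\Zp=\N\cup\{0\}$. The unit point mass
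at $x$ is $\delta_x$. For a measure $\nu$ on $[0,\infty)$ and $R>0$,
the image of $\nu$ under $t\mapsto Rt$ is denoted by $\nu_R$. By the
Stieltjes theorem, $\{L(t^n)\}_{n=0}^\infty$ is a Stieltjes moment
sequence exactly when the linear functional $L$ on $\C[t]$ is
nonnegative on all $|a|^2$ and $t|a|^2$, $a\in\C[t]$ (see
\cite{Sch17}). Here $|a|^2$ is the polynomial that equals $|a(t)|^2$
for real $t$. We use the convention $\deg0=-\infty$. For
$a=\sum_ja_jt^j$ set
\[
\|a\|^2=\sum_j4^j|a_j|^2=\frac1{2\pi}\int_0^{2\pi}|a(2e^{i\psi})|^2\D\psi .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eval}
|a(t)|^2\Le3\|a\|^2,\quad 0\Le t\Le\tfrac32 .
\end{equation}

Until Subsection~\ref{sec:growth}, $\{M_n\}$ is a fixed sequence as in
Theorem~\ref{growth}(i), for instance $M_n=(n!)^3$, and $\beta$ is the
measure provided by the next lemma.

\begin{lem}\label{beta}
There is a Borel measure $\beta$ on $[3,\infty)$ such that, for all
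$R\Ge1$, $l\in\Zp$, $g\in\Z$ and $a\in\C[t]$,
\begin{gather}
\int t^{n+l}\D\beta_R=O(M_n)\quad\text{as } n\to\infty,\label{up}\\
\int t^g|a|^2\D\beta_R\Ge16^{\min(g,0)}\sum_jR^{g+2j}\,4^j|a_j|^2.\label{low}
\end{gather}
\end{lem}

\begin{proof}
We may assume that $M_0=1$. The ratios $m_n=M_n/M_{n-1}$ increase, so
$M_n\Le m_n^n$ and $\sum m_n^{-1/2}<\infty$. Choose $\sigma_n>0$ with
$\sum\sigma_n<\infty$ and $\sigma_n^2m_n\to\infty$. The entire function
$E(u)=\prod_{n\Ge1}(1-i\sigma_nu)$ satisfies
$|E(u)|^2\Ge\prod_n(1+\sigma_n^2|u|^2)$ for $\IM u\Ge0$. Let $\beta$ be
the image of the measure $K|E(x)|^{-4}\D x$ on $\R$ under
$x\mapsto3+x^2$, where $K>0$ is chosen below. Then
\[
\int t^{n+l}\D\beta\Le K\prod_{j=1}^n\max(3,\sigma_j^{-2})
\int_\R\frac{(3+x^2)^l}{|E(x)|^2}\D x .
\]
Since $\max(3,\sigma_j^{-2})/m_j\to0$, we obtain \eqref{up}.

For $m\in\Zp$, the function $G(u)=a(3+u^2)(u+i\sqrt3)^{-m}E(u)^{-2}$ is
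holomorphic and rapidly decreasing in the closed upper half-plane.
Cauchy's formula and the Cauchy--Schwarz inequality yield
\[
|G(u)|^2\Le\frac1{4\pi\IM u}\int_\R|G(x)|^2\D x
=\frac1{4\pi K\IM u}\int t^{-m}|a|^2\D\beta,\quad\IM u>0 .
\]
The points $u$ with $\IM u\Ge0$ and $|3+u^2|=2$ form a compact subset
of the open half-plane, and on it $|u+i\sqrt3|\Le\sqrt5+\sqrt3<4$.
Hence, for a large $K$ independent of $m$ and $a$, we have
$|a(\zeta)|^2\Le16^m\int t^{-m}|a|^2\D\beta$ whenever $|\zeta|=2$. This
proves \eqref{low} for $R=1$ and $g\Le0$. The case $g>0$ follows from
$t^g\Ge1$, and general $R$ from a change of variable.
\end{proof}

The next lemma converts positivity in low degrees into positivity in
all degrees. The measure that it adds has small moments of order at
most $d$ when $\eta$ is small and $R$ is large.

\begin{lem}\label{compl}
Let $j,d\in\Zp$ and $\eta>0$. Let $H$ be a Hermitian quadratic form on
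$\C[t]$, bounded with respect to $\|\cdot\|$, such that $H(a)\Ge0$
whenever $j+2\deg a\Le d$. Then, for all sufficiently large $R$,
\[
H(a)+\int t^j|a|^2\D\big(\eta\beta+R^{-d-1/2}\beta_R\big)
\Ge\frac\eta2\|a\|^2,\quad a\in\C[t].
\]
\end{lem}

\begin{proof}
Write $a=a'+a''$, where $a'$ collects the monomials $a_it^i$ with
$j+2i\Le d$. If $K$ is a bound for $H$, then
\[
H(a)\Ge-2K\|a'\|\|a''\|-K\|a''\|^2
\Ge-\tfrac\eta2\|a'\|^2-(K+2K^2/\eta)\|a''\|^2 .
\]
By \eqref{low}, the integral is at least
$\eta\|a\|^2+R^{1/2}\|a''\|^2$.
\end{proof}

\subsection{Positivity conditions for composition operators}
A \emph{discrete measure} on an at most countable set $X$ is given by
masses $0<\mu(x)<\infty$, $x\in X$. For $\phi\colon X\to X$, the
operator $C_\phi f=f\circ\phi$ is taken on its maximal domain in
$L^2(\mu)$. The graph induced by $\phi$ has the edges $(\phi(y),y)$. It
is connected if for all $x,y\in X$ there are $m,n\in\Zp$ with
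$\phi^m(x)=\phi^n(y)$. An operator is \emph{subnormal} if it is densely
defined and has a normal extension, possibly in a larger Hilbert space.

Assume that all the numbers $\mu(\phi^{-n}(\{x\}))$ are finite, and let
$\mathcal F$ be the space of finitely supported functions on $X$. The
identity
\[
\|f\circ\phi^n\|^2=\sum_{x\in X}|f(x)|^2\mu(\phi^{-n}(\{x\}))
\]
has two consequences. First, $C_\phi$ has the moment property if and
only if each sequence $\{\mu(\phi^{-n}(\{x\}))\}_{n=0}^\infty$ is a
Stieltjes moment sequence (cf.\ \cite[Lemma~1.4]{BJJS26}). Second,
$\mathcal F$ is a core of $C_\phi$, and it is dense in $\Dinf(C_\phi)$
with respect to all the seminorms $\|C_\phi^nf\|$ simultaneously. Thus
$C_\phi$ is $k$-hyponormal if and only if $Q_\mu(\fb)\Ge0$ for all
$\fb=(f_0,\ldots,f_k)\in\mathcal F^{k+1}$, where
\begin{equation}\label{Q}
Q_\mu(\fb)=\sum_{y\in X}\mu(y)Q_y(\fb),\qquad
Q_y(\fb)=\sum_{i,j=0}^kf_j(\phi^i(y))\overline{f_i(\phi^j(y))}.
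\end{equation}
Note that $Q_\mu$ is linear in $\mu$. Keeping only $f_0$ and $f_k$ in
\eqref{HB}, with $k\Ge1$, gives
\begin{equation}\label{CS}
|\is{C_\phi^kf}{v}|\Le\|f\|\,\|C_\phi^kv\|,\quad f,v\in\Dinf(C_\phi).
\end{equation}
For $k=1$ this is equivalent to \eqref{HB} and, by the core property,
to hyponormality.

As for \eqref{chain}, if $N$ is a normal extension of $S$, then the sum
in \eqref{HB} equals $\|\sum_jN^{*j}f_j\|^2$. The second implication
follows from the Stieltjes theorem on taking $f_j=c_jS^jf$ and
$f_j=c_jS^{j+1}f$ with $c_j\in\C$.

\subsection{The graphs $\gcal_{1,\kappa}$}\label{sec:graphs}
We keep the notation of \cite{BJJS17}. For $\kappa\in\Zp$ let
$X_{1,\kappa}=\{x_0,\ldots,x_\kappa\}\cup\{x_{1,j}\colon j\in\N\}$ and
$p=\kappa+1$. The map $\phi=\phi_{1,\kappa}$ sends $x_0$ and $x_{1,1}$
to $x_\kappa$, $x_r$ to $x_{r-1}$ for $1\Le r\Le\kappa$, and
$x_{1,j+1}$ to $x_{1,j}$. Its graph is $\gcal_{1,\kappa}$. For the
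characteristic function $e=\chi_{\{x_0\}}$ we have
\[
C_\phi^re=\chi_{\{x_r\}}\quad(0\Le r\Le\kappa),\qquad
C_\phi^n(C_\phi^p-I)e=\chi_{\{x_{1,n+1}\}}\quad(n\in\Zp).
\]
Hence $\mathcal F=\{q(C_\phi)e\colon q\in\C[z]\}$. Let $L$ be the
linear functional on $\C[t]$ with
$L(t^n)=\gamma_n=\mu(\phi^{-n}(\{x_0\}))$. Then
\begin{equation}\label{masses}
\mu(\phi^{-n}(\{x_r\}))=L(t^{n+r}),\qquad
\mu(\phi^{-n}(\{x_{1,j+1}\}))=L\big(t^{n+j}(t^p-1)\big).
\end{equation}
Conversely, a functional $L$ that is strictly positive at all $t^n$ and
$t^n(t^p-1)$ comes from a unique discrete measure, namely the one given
by \eqref{masses} with $n=0$ (cf.\ \cite[Example~4.3.5]{BJJS17}). The
operator $C_\phi$ passes an $m\times m$ test $W$ if and only if
\[
L(\is{W\ab}{\ab})\Ge0,\quad\ab\in\C[t]^m .
\]

\begin{prop}[{\cite[Proposition~4.3.4]{BJJS17}}]\label{suff}
A composition operator on $\gcal_{1,\kappa}$ that passes the test
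$\diag(1,t-1)$ is subnormal.
\end{prop}

We regard $\C[t]$ as a subring of $\C[z,\bar z]$ by putting
$t=z\bar z$. Define the $\C[t]$-linear map
$\varPi\colon\C[z,\bar z]\to\C[t]$ by
\[
\varPi(z^m\bar z^n)=
\begin{cases}t^{\min(m,n)}&\text{if $p$ divides $m-n$},\\
0&\text{otherwise.}\end{cases}
\]
The sets $\phi^{-m}(\{x_0\})$ and $\phi^{-n}(\{x_0\})$ are nested if
$p$ divides $m-n$ and disjoint otherwise. Therefore
\begin{equation}\label{gram}
\is{C_\phi^me}{C_\phi^ne}=L(\varPi(z^m\bar z^n)),\quad m,n\in\Zp .
\end{equation}

\begin{lem}\label{tests}
Let $C_\phi$ be a composition operator on $\gcal_{1,\kappa}$, and put
\[
W^{(r)}(t)=\begin{bmatrix}t^r&1\\1&t^{p-r}\end{bmatrix},
\quad 1\Le r\Le p-1 .
\]
\begin{enumerate}
\item[\textup{(i)}] $C_\phi$ has the moment property if and only if it
passes the test $W^{(0)}=\diag(1,t,t^p-1,t(t^p-1))$.
\item[\textup{(ii)}] $C_\phi$ is Halmos--Bram positive if and only if
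it passes the test
$W_{\mathrm{HB}}=W^{(0)}\oplus\cdots\oplus W^{(p-1)}$.
\item[\textup{(iii)}] $C_\phi$ is $k$-hyponormal if and only if
$L(\varPi(|F|^2))\Ge0$ for all $F\in\C[z,\bar z]$ of degree at most $k$
in $\bar z$. This is the case if $C_\phi$ passes $W^{(0)}$ and
\[
L(t^r|a|^2+t^{p-r}|b|^2+2\RE a\bar b)\Ge0
\]
for $1\Le r\Le p-1$ and all $a,b\in\C[t]$ with $\deg b<k$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{masses}. If $f_j=q_j(C_\phi)e$ and
$F=\sum_{j=0}^k\bar z^jq_j(z)$, then \eqref{gram} gives
$Q_\mu(\fb)=L(\varPi(|F|^2))$. This is the first claim in (iii).

Put $u_j=z^j(z^p-1)$. Every $F\in\C[z,\bar z]$ can be written as a
finite sum
\[
F=c+\sum_{r=1}^{p-1}(a_rz^r+b_r\bar z^{p-r})
+\sum_{j\Ge0}(c_ju_j+c_j'\bar u_j)
\]
with coefficients in $\C[t]$. If $F$ has degree at most $k$ in
$\bar z$, then $\deg b_r<k$. From the definition of $\varPi$ we see
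that $\varPi(u_jz^m)=0$ for $m\Ge0$, that $\varPi(u_j\bar z^m)=0$ for
$0\Le m<j+p$, and that $\varPi(u_j\bar z^{j+p})=t^j(t^p-1)$. Together
with their complex conjugates, these relations give
\begin{align*}
\varPi(|F|^2)=|c|^2&+\sum_{r=1}^{p-1}
\big(t^r|a_r|^2+t^{p-r}|b_r|^2+2\RE a_r\bar b_r\big)\\
&+\sum_{j\Ge0}t^j(t^p-1)\big(|c_j|^2+|c_j'|^2\big).
\end{align*}
This formula, (i) and \eqref{chain} imply (ii) and the rest of (iii).
\end{proof}

Let $\mathcal P$ be the cone of polynomials in $\C[z,\bar z]$ that are
nonnegative on $\C$.

\begin{lem}\label{dual}
\begin{enumerate}
\item[\textup{(i)}] If $P\in\mathcal P$ and $P\ne0$, then
$\varPi(P)\Ge0$ on $(1,\infty)$ and $\deg\varPi(P)=\frac12\deg P$.
\item[\textup{(ii)}] $C_\phi$ is subnormal if and only if
$L(\varPi(P))\Ge0$ for all $P\in\mathcal P$.
\item[\textup{(iii)}] If $f\in\R[t]$ and $L(f)\Ge0$ for every subnormal
composition operator on $\gcal_{1,\kappa}$, then
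$f\in\varPi(\mathcal P)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Expanding the Poisson kernel and checking on monomials, we get
\[
\varPi(P)(t)=\frac1{2\pi}\int_0^{2\pi}P(\sqrt t\,e^{i\psi})\,
\frac{1-t^{-p}}{|1-t^{-p/2}e^{ip\psi}|^2}\D\psi,\quad t>1 .
\]
The kernel is positive and tends to $1$ uniformly as $t\to\infty$. The
top homogeneous part of $P$ is nonnegative and nonzero, so it has a
positive mean on the unit circle. This proves (i).

(ii) If $C_\phi$ has a normal extension with spectral measure $E$, then
by \eqref{gram} the functional $L\circ\varPi$ is integration against
$\is{E(\cdot)e}{e}$. Conversely, if $L\circ\varPi$ is nonnegative on
$\mathcal P$, then it is integration against a positive measure
$\sigma$ on $\C$, by Haviland's theorem \cite{Hav36}. The map
$q(C_\phi)e\mapsto q$ is then an isometry from the core $\mathcal F$
into $L^2(\sigma)$. It carries $C_\phi$ into multiplication by $z$,
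which is a normal operator.

(iii) Let $\mathcal K_d$ consist of the members of $\varPi(\mathcal P)$
of degree at most $d$. By (i), $\mathcal K_d$ is the image of the
closed finite-dimensional cone $\{P\in\mathcal P\colon\deg P\Le2d\}$
under a linear map that vanishes at no nonzero point of this cone. So
$\mathcal K_d$ is a closed convex cone. Suppose that $d=\deg f\Ge0$ and
$f\notin\mathcal K_d$. Some linear functional $L$ on the real
polynomials of degree at most $d$ is nonnegative on $\mathcal K_d$ and
negative at $f$. After adding a small multiple of integration over
$[2,3]$, we may assume that $L>0$ on $\mathcal K_d\setminus\{0\}$.

On the unit sphere of $\mathcal K_{d+1}$, which is compact, the
coefficient of $t^{d+1}$ is nonnegative, and it vanishes only on
$\mathcal K_d$. Hence a sufficiently large value of $L(t^{d+1})$ makes
$L$ strictly positive on $\mathcal K_{d+1}\setminus\{0\}$. By
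induction, $L$ extends to a functional that is strictly positive on
$\varPi(\mathcal P)\setminus\{0\}$. This set contains
$t^n=\varPi(|z^n|^2)$ and $t^n(t^p-1)=\varPi(|u_n|^2)$. Thus $L$ comes
from a composition operator, which is subnormal by (ii). This
contradicts $L(f)<0$.
\end{proof}

\section{The criterion problem for $C_{\phi_{1,\kappa}}$}

\subsection{Negative solution for $\gcal_{1,\kappa}$ with $\kappa\Ge2$}
\label{sec:neg}
In this subsection $p\Ge3$ and
\[
s=\lfloor(p-1)/2\rfloor\Ge1 .
\]
Thus $p-s=s+1$ for odd $p$, and $p-s=s+2$ for even $p$. If $W$ is a
necessary test, then by Lemma~\ref{dual}(iii) every polynomial
$\is{W\ab}{\ab}$ lies in $\varPi(\mathcal P)$. In particular,
$W(t)\Ge0$ for $t>1$. Call two tests \emph{equivalent} if they produce
the same set of polynomials $\is{W\ab}{\ab}$. We begin with a form of
the usual column reduction of polynomial matrices.

\begin{lem}\label{normal}
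Every nonzero necessary test is equivalent to an $m\times m$ test $W$
such that, for some $n_1,\ldots,n_m\in\Zp$,
\begin{equation}\label{red}
\lim_{t\to\infty}D(t)^{-1}W(t)D(t)^{-1}=I,\quad\text{where }
D(t)=\diag(t^{n_1/2},\ldots,t^{n_m/2}).
\end{equation}
\end{lem}

\begin{proof}
If $U$ is invertible over $\C[t]$, then $U^*WU$ is equivalent to $W$.
The kernel of $W$ in $\C[t]^m$ is a direct summand, because the
quotient module is torsion-free. After discarding it, we may assume
that $W(t)$ is positive definite for large $t$. Among the matrices
$U^*WU$ choose one for which the sum of the degrees $n_i$ of the
diagonal entries is least. Call it $W$ again, and arrange that
$n_1\Le\cdots\Le n_m$.

Since $|W_{ij}|^2\Le W_{ii}W_{jj}$ for large $t$, the limit $G$ of
$D^{-1}WD^{-1}$ exists. It is positive semidefinite, and $G_{ij}=0$
when $n_i-n_j$ is odd. The Gram--Schmidt process, applied to each
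parity class separately, gives a unipotent upper triangular matrix $V$
such that $V^*GV$ is diagonal and $V_{ij}=0$ when $n_i-n_j$ is odd.
Then $U=D^{-1}VD$ is a unipotent polynomial matrix, and
$D^{-1}U^*WUD^{-1}\to V^*GV$. By minimality, no diagonal entry of
$V^*GV$ is zero. A constant diagonal rescaling now gives \eqref{red}.
\end{proof}

The next lemma bounds the negative part of $W(0)$. It is essential that
the constant in the first sum can be taken arbitrarily close to $1$.

\begin{lem}\label{key}
Let $W$ be a necessary test satisfying \eqref{red}, and let
$\theta,\eps>0$. Then, for all sufficiently large $R$ and all
$\xi\in\C^m$,
\begin{align*}
-R^{p/2}\is{W(0)\xi}{\xi}\Le{}&(1+\eps)\sum_{s\Le n_i\Le p-s}
\theta^{n_i-p/2}R^{n_i}|\xi_i|^2\\
&+\eps\sum_{n_i>p-s}R^{n_i}|\xi_i|^2+\eps R^{s-1/2}|\xi|^2 .
\end{align*}
\end{lem}

\begin{proof}
Replacing $R$ by $\theta R$ and decreasing $\eps$, we may assume that
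$\theta=1$.

We first show that every $f\in\varPi(\mathcal P)$ with $\deg f\Le p-s$
satisfies
\begin{equation}\label{basic}
(R^{p/2}-1)f(0)+f(R)+R^{p/2+1}f^\sharp\Ge0,\quad R>1 .
\end{equation}
Here $f^\sharp\Ge0$ is the coefficient of $t^{p/2+1}$ in $f$ if $p$ is
even, and $f^\sharp=0$ if $p$ is odd. Write $f=\varPi(P)$ with
$P\in\mathcal P$. By Lemma~\ref{dual}(i),
$\deg P\Le2(p-s)\Le p+2<2p$. Averaging $P$ over complex conjugation and
over rotations by $p$th roots of unity does not change $\varPi(P)$. So
we may assume that
\[
P=q(t)+(b_0+b_1t)\RE z^p,\qquad f=q+b_0+b_1t,
\]
with $q$, $b_0$, $b_1$ real, and with $b_1=0$ for odd $p$. For even
$p$, nonnegativity of $P$ at infinity along a ray on which $z^p<0$
gives $b_1\Le f^\sharp$. Now \eqref{basic} follows from the identity
\[
(R^{p/2}-1)f(0)+f(R)=(R^{p/2}-1)P(0)+P(\sqrt R)-b_1R(R^{p/2}-1).
\]

Next, suppose that $\xi_i=0$ whenever $n_i>p-s$. We claim that, for
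large $R$,
\begin{equation}\label{part}
-R^{p/2}\is{W(0)\xi}{\xi}\Le(1+\eps)\sum_{n_i\Ge s}R^{n_i}|\xi_i|^2
+cR^{s-1}|\xi|^2,
\end{equation}
where $c$ depends neither on $R$ nor on $\xi$. For odd $p$, apply
\eqref{basic} to $f=\is{W\xi}{\xi}$. By \eqref{red}, $\deg f\Le p-s$
and $f(R)\Le(1+\eps)\sum_iR^{n_i}|\xi_i|^2$. This gives \eqref{part},
because $s\Ge1$.

For even $p$, put $a_i(t)=\xi_i(1-t/R)$ if $n_i=s$ and $a_i(t)=\xi_i$
otherwise, and let $f=\is{W\ab}{\ab}$. By \eqref{red}, $\deg f\Le s+2$
and
\begin{align*}
f^\sharp&=R^{-2}\sum_{n_i=s}|\xi_i|^2+\sum_{n_i=s+2}|\xi_i|^2,\\
f(R/2)&\Le(1+\eps)\Big(\frac14\sum_{n_i=s}(R/2)^s|\xi_i|^2
+\sum_{n_i\ne s}(R/2)^{n_i}|\xi_i|^2\Big).
\end{align*}
Use \eqref{basic} with $R/2$ in place of $R$, and multiply it by
$2^{p/2}=2^{s+1}$. Apart from the factor $1+\eps$, the weight of
$|\xi_i|^2$ becomes $(\frac12+\frac12)R^s$ for $n_i=s$, $R^{s+1}$ for
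$n_i=s+1$, and $(\frac12+\frac12)R^{s+2}$ for $n_i=s+2$. For $n_i<s$ it
is $O(R^{s-1})$. So \eqref{part} holds in this case too.

Finally, write an arbitrary $\xi$ as $\xi'+\xi''$, where $\xi''$
collects the coordinates with $n_i>p-s$. Then
\[
R^{p/2}\big|\is{W(0)\xi}{\xi}-\is{W(0)\xi'}{\xi'}\big|
\Le\tfrac\eps2R^{s-1/2}|\xi'|^2+c'R^{p-s+1/2}|\xi''|^2,
\]
with $c'$ independent of $R$ and $\xi$. The coordinates of $\xi''$ have
$n_i\Ge p-s+1$. Hence this estimate and \eqref{part}, applied to
$\xi'$, prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{chain} and Lemma~\ref{tests}(ii), the test $W_{\mathrm{HB}}$
is necessary. Replacing $W$ by $W\oplus W_{\mathrm{HB}}$, we only have
to secure (ii) and (iii). By Lemma~\ref{normal}, we may assume
\eqref{red}. Put $d=s+2p$.

\step{1}{A finitely supported measure $\alpha$}
Fix $1\Le t_1<\cdots<t_{2p}\Le\frac32$. By Lagrange interpolation,
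$q(0)=\sum_i\ell_iq(t_i)$ whenever $\deg q<2p$, where
$\ell_i=\prod_{j\ne i}t_j/(t_j-t_i)$ has the sign $(-1)^{i-1}$. Put
$\alpha_i=|\ell_i|t_i^{-p/2}$ and $\alpha=\sum_i\alpha_i\delta_{t_i}$.
Then
\begin{equation}\label{lag}
q(0)=\sum_{i=1}^{2p}(-1)^{i-1}\alpha_it_i^{p/2}q(t_i),\quad\deg q<2p .
\end{equation}
For $s\Le j\Le p-s$ let
\[
\lambda_j=\inf\Big\{\int t^j|a|^2\D\alpha\colon
a(0)=1,\ j+2\deg a\Le d\Big\}<\infty .
\]
If $a$ competes for $\lambda_j$ and $b$ for $\lambda_{p-j}$, then
$\deg ab\Le d-p/2<2p$. Hence \eqref{lag} with $q=ab$ and the
Cauchy--Schwarz inequality give $\lambda_j\lambda_{p-j}\Ge1$. Define
$\theta>0$ by $\theta^{p/2-s}=\lambda_{p-s}$. The only values of $j$
are $s$, $p-s$ and, for even $p$, $p/2$. Therefore
\begin{equation}\label{chr}
\lambda_j\Ge\theta^{j-p/2},\quad s\Le j\Le p-s .
\end{equation}

\step{2}{A nonnegative polynomial $P$}
Define $A,B\in\R[t]$ as follows. For odd $p$, require that
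\[
A(u^2)-uB(u^2)=\prod_{i=1}^{2p}\Big(1-\frac{(-1)^{i-1}u}{\sqrt{t_i}}\Big).
\]
For even $p$, require that
\[
A(t)-tB(t)=\prod_{i\text{ odd}}(1-t/t_i),\qquad
A(t)+tB(t)=\prod_{i\text{ even}}(1-t/t_i).
\]
In both cases $A(0)=1$, $\deg A=p$, $\deg B\Le p-1$ and
\begin{equation}\label{nodes}
t_i^{s/2}A(t_i)=(-1)^{i-1}t_i^{(p-s)/2}B(t_i),\quad 1\Le i\Le2p .
\end{equation}
Since the $t_i$ are distinct, $A$ and $B$ have no common zero in
$[0,\infty)$. Taking into account the behavior of $t^sA^2$ at $0$ and
at $\infty$, we find $K>0$ such that
\[
t^p\Le K\max\big(t^sA(t)^2,\,t^{p-s}B(t)^2\big),\quad t\Ge0 .
\]
Let $F=z^sA(t)-\bar z^{p-s}B(t)$. For $z=\sqrt t\,e^{i\psi}$ we have
\[
|F|^2=\big|t^{s/2}A-t^{(p-s)/2}Be^{-ip\psi}\big|^2
\Ge\max(t^sA^2,t^{p-s}B^2)\sin^2p\psi .
\]
Consequently $P=K|F|^2-(\IM z^p)^2$ belongs to $\mathcal P$.
Explicitly,
\[
P=q_0(t)-2KA(t)B(t)\RE z^p+\tfrac12\RE z^{2p},\qquad
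q_0=K(t^sA^2+t^{p-s}B^2)-\tfrac12t^p .
\]
The polynomial $q_0$ is divisible by $t^s$ and has degree at most $d$.
By \eqref{nodes} and \eqref{lag} with $q=AB$,
\[
\int(t^sA^2+t^{p-s}B^2)\D\alpha=2A(0)B(0).
\]
Hence
\begin{equation}\label{neg}
\int q_0\D\alpha-2KA(0)B(0)=-\tfrac12\int t^p\D\alpha<0 .
\end{equation}

\step{3}{Construction of the composition operator}
Let $\nu=\alpha+\eta\beta+R_1^{-d-1/2}\beta_{R_1}$. First choose
$\eta>0$ small and then $R_1\Ge1$ large. By \eqref{neg} we can arrange
that
\begin{equation}\label{neg2}
\int q_0\D\nu-2KA(0)B(0)<0 .
\end{equation}
By \eqref{eval} and \eqref{chr}, Lemma~\ref{compl} applies to the forms
$\int t^j|a|^2\D\alpha-\theta^{j-p/2}|a(0)|^2$, $s\Le j\Le p-s$. Using
also \eqref{low}, we can thus arrange that, for all $a\in\C[t]$,
\begin{equation}\label{chr2}
\int t^j|a|^2\D\nu\Ge
\begin{cases}
(\theta^{j-p/2}+\eta/2)\,|a(0)|^2&\text{if }s\Le j\Le p-s,\\
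\eta\,|a(0)|^2&\text{for every }j\in\Zp .
\end{cases}
\end{equation}
Fix $T\Ge1$ such that $W(t)\Ge\frac12I$ for $t\Ge T$. For $R\Ge2$ let
$L$ be integration against
\begin{equation}\label{rho}
R^{p/2}\delta_0+\nu_R+R^{s-1/2}\beta_T .
\end{equation}
The numbers $L(t^n)$ for $n\Ge0$ and $L(t^n(t^p-1))$ for $n\Ge1$ are
positive. Moreover, $L(t^p-1)\Ge(R^p-1)\nu([1,\infty))-R^{p/2}>0$ for
large $R$. So, for large $R$, the functional $L$ defines a composition
operator $C_\phi$ on $\gcal_{1,\kappa}$.

\step{4}{$C_\phi$ passes $W$}
Choose $\eps\in(0,\frac12)$ so small that $(1-\eps)\eta\Ge\eps$ and
\[
(1-\eps)(\theta^{j-p/2}+\eta/2)\Ge(1+\eps)\theta^{j-p/2},
\quad s\Le j\Le p-s .
\]
Let $R$ be so large that the inequality of Lemma~\ref{key} holds and
that $W(t)\Ge(1-\eps)D(t)^2$ for $t\Ge R$. Take $\ab\in\C[t]^m$ and put
$\xi=\ab(0)$. The measure $\nu_R$ lives on $[R,\infty)$, so
\eqref{chr2} gives
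\begin{align*}
\int\is{W\ab}{\ab}\D\nu_R
&\Ge(1-\eps)\sum_iR^{n_i}\int t^{n_i}|a_i(Rt)|^2\D\nu(t)\\
&\Ge(1+\eps)\sum_{s\Le n_i\Le p-s}\theta^{n_i-p/2}R^{n_i}|\xi_i|^2
+\eps\sum_{n_i>p-s}R^{n_i}|\xi_i|^2 .
\end{align*}
By \eqref{low}, $\int\is{W\ab}{\ab}\D\beta_T\Ge\frac12|\xi|^2$. The
atom at the origin contributes $R^{p/2}\is{W(0)\xi}{\xi}$. Adding the
three contributions and using Lemma~\ref{key}, we get
$L(\is{W\ab}{\ab})\Ge0$.

\step{5}{Failure of subnormality}
The polynomial $P_R(z)=P(z/\sqrt R)$ belongs to $\mathcal P$, and
\[
\varPi(P_R)(t)=q_0(t/R)-2KR^{-p/2}(AB)(t/R)+\tfrac12R^{-p}.
\]
We integrate it against the three terms of \eqref{rho} and let
$R\to\infty$. Since $q_0(0)=0$, the first integral tends to
$-2KA(0)B(0)$. The second tends to $\int q_0\D\nu$. Since $t^s$ divides
$q_0$ and $s<p/2$, the third is $R^{s-1/2}O(R^{-s})$ and tends to $0$.
By \eqref{neg2}, $L(\varPi(P_R))<0$ for large $R$. In view of
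Lemma~\ref{dual}(ii), $C_\phi$ is not subnormal.
\end{proof}

\begin{remark}\label{count}
For $P\in\mathcal P$, the polynomial $\varPi(P)$ is a necessary
$1\times1$ test, because $|a|^2\varPi(P)=\varPi(|a|^2P)$. Choose a
countable set of such polynomials that is dense in each cone
$\mathcal K_d$. By Lemma~\ref{dual}(ii), an operator that passes all of
them is subnormal. Theorem~\ref{main} shows that for $\kappa\Ge2$ no
finite selection has this property, even if matrix tests are allowed.
\end{remark}

\subsection{Positive solution for $\gcal_{1,1}$}\label{sec:two}
\begin{proof}[Proof of Theorem~\ref{two}]
The implication (i)$\Rightarrow$(ii) is part of \eqref{chain}, and
(iii)$\Rightarrow$(i) is Proposition~\ref{suff}. Assume (ii). By
Lemma~\ref{tests}(ii) with $p=2$, the operator passes the tests $1$ and
$W^{(1)}=\left[\begin{smallmatrix}t&1\\1&t\end{smallmatrix}\right]$.
For $\ab=(a,-a)$ we have $\is{W^{(1)}\ab}{\ab}=2(t-1)|a|^2$, which
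gives (iii).
\end{proof}

\subsection{Finite orders of hyponormality}\label{sec:order}
\begin{proof}[Proof of Theorem~\ref{order}]
Put $d=2k+p-1$.

\step{1}{A finitely supported measure $\alpha$}
Choose distinct points $t_1,\ldots,t_k\in(1,\frac32]$ (none if $k=0$),
and let $\alpha=\eps\delta_{1/2}+\sum_{i=1}^k\delta_{t_i}$. A
polynomial of degree less than $k$ is determined by its values at the
$t_i$. We can therefore fix $\eps>0$ so small that
\begin{equation}\label{small}
\int t^l(t^p-1)|b|^2\D\alpha\Ge0,\quad-p\Le l\Le1,\ \deg b<k .
\end{equation}
Let $b_0=\prod_{i=1}^k(t-t_i)$ and $F=(2^{p-1}z^{p-1}-\bar z)b_0(t)$.
Then $F$ has degree $k+1$ in $\bar z$, and
\[
\varPi(|F|^2)=(4^{p-1}t^{p-1}+t-2^p)\,b_0^2
\]
has degree $d$. Its integral with respect to $\alpha$ is
$\eps(\frac12-2^{p-1})b_0(\frac12)^2<0$.

\step{2}{Construction of $C_\phi$ and the moment property}
Let $L$ be integration against
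$\rho=\alpha+\eta\beta+R^{-d-1/2}\beta_R$. For $j\in\{0,1\}$, the
inequality $j+p+2\deg a\Le d$ forces $\deg a<k$. So, by \eqref{small},
Lemma~\ref{compl} applies, with $j+p$ in place of $j$, to the form
$2\int t^j(t^p-1)|a|^2\D\alpha$. Note that $2(t^p-1)\Ge t^p$ on
$[3,\infty)$. Taking $\eta$ small and then $R$ large, we obtain
\[
L(\varPi(|F|^2))<0\quad\text{and}\quad
L\big(t^j(t^p-1)|a|^2\big)>0\ \text{ for } j\in\{0,1\},\ a\ne0 .
\]
Since $\rho$ is a positive measure on $(0,\infty)$, it follows that $L$
defines a composition operator $C_\phi$ on $\gcal_{1,\kappa}$ which
passes $W^{(0)}$. By Lemma~\ref{tests}, $C_\phi$ has the moment
property and is not $(k+1)$-hyponormal.

\step{3}{$C_\phi$ is $k$-hyponormal}
For $t>0$ and $1\Le r\Le p-1$,
\[
t^r|a|^2+t^{p-r}|b|^2+2\RE a\bar b\Ge t^{-r}(t^p-1)|b|^2 .
\]
If $\deg b<k$, the right-hand side has a nonnegative integral with
respect to $\alpha$ by \eqref{small}. It is also nonnegative on
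$[3,\infty)$, where $\rho-\alpha$ lives. Lemma~\ref{tests}(iii)
completes the proof.
\end{proof}

\section{Other directed graphs and the growth threshold}\label{sec:other}

\subsection{Measures along paths}
In this subsection and the next, $\phi\colon X\to X$ is surjective and
its graph is connected. The \emph{iterates} of $x$ are the points
$\phi^n(x)$, $n\in\Zp$. Two vertices are \emph{incomparable} if neither
is an iterate of the other. By connectedness, a periodic point is an
iterate of every vertex.

By a \emph{path} we mean a sequence $\yb=\{y_n\}_{n\in\Z}$ in $X$ with
$\phi(y_n)=y_{n-1}$ that has a nonperiodic term. All later terms are
then nonperiodic and distinct, so for each $x$ the set
$\{l\colon y_l=x\}$ is bounded above. For a measure $\nu$ on
$[3,\infty)$ with finite moments, put
\[
\yb[\nu]=\sum_{n\in\Z}\Big(\int t^n\D\nu\Big)\delta_{y_n}.
\]
Then
\begin{equation}\label{pathm}
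\yb[\nu](\phi^{-n}(\{x\}))=\sum_{l\colon y_l=x}\int t^{n+l}\D\nu<\infty,
\quad x\in X,\ n\in\Zp .
\end{equation}
Given $\fb=(f_0,\ldots,f_k)\in\mathcal F^{k+1}$, define
\begin{equation}\label{ag}
a_g(t)=\sum_{j=0}^kf_j(y_{g+j})t^j,\quad g\in\Z .
\end{equation}
These polynomials have bounded coefficients and vanish for large $g$.
Substituting $n=g+i+j$ in \eqref{Q}, we see that $Q_{y_n}(\fb)$ is the
coefficient of $t^n$ in $\sum_gt^g|a_g|^2$. Hence
\begin{equation}\label{pathq}
Q_{\yb[\nu]}(\fb)=\sum_{g\in\Z}\int t^g|a_g|^2\D\nu\Ge0,
\end{equation}
where all the series involved converge absolutely.

\subsection{Graphs with incomparable vertices}
\begin{prop}\label{fork}
Suppose that the graph of $\phi$ has two incomparable vertices. Then
\begin{enumerate}
\item[\textup{(i)}] for every $k\in\N$ there is a discrete measure on
$X$ for which $C_\phi$ has the moment property and is $k$-hyponormal
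but not $(k+1)$-hyponormal,
\item[\textup{(ii)}] there is a discrete measure on $X$ for which
$C_\phi$ is Halmos--Bram positive but not subnormal.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ and $u'$ be incomparable. Both are nonperiodic.

\step{1}{Two paths and a background measure}
Let $n\Ge1$ be the least integer such that $\phi^n(u)$ is an iterate of
$u'$. By surjectivity, there are a path $\yb$ with $y_{n-1}=u$ and a
path $\yb'$ through $u'$ with $y'_{-1}=\phi^n(u)$. Then $y_l=y_l'$ for
$l<0$. The point $y_0=\phi^{n-1}(u)$ is not an iterate of $u'$, by the
choice of $n$. Nor is $u'$ an iterate of $y_0$, by incomparability.
Hence $y_0$ is nonperiodic, and none of the points $y_l$, $l\Ge0$, lies
on $\yb'$.

Every vertex lies on a path, the periodic ones on $\yb$. Enumerate $X$
as $\{v_1,v_2,\ldots\}$ and take a path $\yb^{(l)}$ through $v_l$.
Choose $c_l>0$ such that $c_l\yb^{(l)}[\delta_3](v_i)\Le2^{-l}$ for
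$i\Le l$. Then $\mu_0=\sum_lc_l\yb^{(l)}[\delta_3]$ is a discrete
measure. By \eqref{pathm} and \eqref{pathq},
\[
\mu_0(\phi^{-n}(\{x\}))=3^n\mu_0(x)\quad\text{and}\quad Q_{\mu_0}\Ge0 .
\]

\step{2}{Moving mass from one path to the other}
For $\tau\in(0,1)$ consider the finite signed measure
$\omega=\sum_{n\Ge0}\tau^n(\delta_{y_n}-\delta_{y_n'})$. Since the two
paths agree at negative indices,
\begin{equation}\label{omm}
\omega(\phi^{-n}(\{x\}))=\sum_{l\Ge0\colon y_l=x}\tau^{n+l}
-\sum_{l\Ge0\colon y_l'=x}\tau^{n+l}.
\end{equation}
Let $a_g$ and $a_g'$ be the polynomials \eqref{ag} for $\yb$ and
$\yb'$. For $g<0$ they are congruent modulo $t^{-g}$. Thus each
$t^g(|a_g|^2-|a_g'|^2)$ is a polynomial, and only finitely many of
these are nonzero. Therefore
\begin{equation}\label{omq}
Q_\omega(\fb)=\sum_{g\in\Z}\tau^g\big(|a_g(\tau)|^2-|a_g'(\tau)|^2\big).
\end{equation}
For $k\in\N$ put $\eps_k=\frac13(\tau/16)^k$. By \eqref{eval} and
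\eqref{low},
\begin{equation}\label{dom}
\int t^g|a|^2\D\beta\Ge\eps_k\tau^g|a(\tau)|^2,\quad g\Ge-k,\ a\in\C[t].
\end{equation}
In particular, $\{\int t^{n+l}\D\beta-\eps_k\tau^{n+l}\}_{n=0}^\infty$
is a Stieltjes moment sequence for every $l\Ge0$. Together with
\eqref{pathm} and \eqref{omm}, this shows that
$\yb'[\beta]+\eps_k\omega$ is a positive measure whose values on the
sets $\phi^{-n}(\{x\})$, $n\in\Zp$, form a Stieltjes moment sequence
for each $x$.

\step{3}{Proof of \textup{(i)}}
For $\eta>0$ let $\mu=\yb'[\beta]+\eps_k\omega+\eta\mu_0$. By Step~2,
this is a discrete measure and $C_\phi$ has the moment property. Take
$\fb\in\mathcal F^{k+1}$, and add \eqref{pathq} for $\yb'[\beta]$ to
$\eps_k$ times \eqref{omq}. The terms with $g\Ge-k$ are nonnegative by
\eqref{dom}. So are those with $g<-k$, because then $a_g=a_g'$. Hence
$C_\phi$ is $k$-hyponormal.

If it is $(k+1)$-hyponormal, then \eqref{CS}, with $k+1$ in place of
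$k$, $f=\chi_{\{y_{-k-1}\}}$ and $v=\chi_{\{y_0\}}$, gives
\[
\mu(y_0)^2\Le\mu(y_{-k-1})\,\mu(\phi^{-k-1}(\{y_0\})).
\]
As $\eta\to0$, the left-hand side tends to $\eps_k^2$. The right-hand
side tends to a limit not exceeding $K\eps_k\tau^{k+1}$, where
$K=\yb'[\beta](y_{-k-1})$ does not depend on $\tau$. Thus the
inequality fails if $3\cdot16^kK\tau<1$ and $\eta$ is small.

\step{4}{A Halmos--Bram positive operator}
Let $\eps=\eps_2=\tau^2/768$. For $R\Ge2^{60}$ and $\eta>0$ put
\[
\mu=\yb'[\beta+\beta_{1024}]+R^{-5/2}\yb[\beta_R]+\eps\omega+\eta\mu_0 .
\]
This is again a discrete measure. In view of \eqref{pathq} and
\eqref{omq}, the operator $C_\phi$ is Halmos--Bram positive provided
that
\begin{equation}\label{block}
\int t^g|a'|^2\D(\beta+\beta_{1024})+R^{-5/2}\int t^g|a|^2\D\beta_R
+\eps\tau^g\big(|a(\tau)|^2-|a'(\tau)|^2\big)\Ge0
\end{equation}
for all $g\in\Z$ and all $a,a'\in\C[t]$ that are congruent modulo
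$t^{\max(-g,0)}$. For $g\Ge-2$ this follows from \eqref{dom}.

Let $g=-m\Le-3$, and write $a=q+t^mb$ and $a'=q+t^mb'$ with $\deg q<m$.
Note that $m-\frac52\Ge\frac m6$. By \eqref{low}, the sum of the first
two terms in \eqref{block} is at least
\[
16^{-m}\|q\|^2+64^m\big(\|b\|^2+\|b'\|^2\big).
\]
By \eqref{eval} and $\eps\Le\frac13$, the last term is
\begin{align*}
2\eps\RE\big(\overline{q(\tau)}\,(b(\tau)-b'(\tau))\big)
&+\eps\tau^m\big(|b(\tau)|^2-|b'(\tau)|^2\big)\\
&\Ge-2\|q\|\big(\|b\|+\|b'\|\big)-\|b'\|^2\\
&\Ge-16^{-m}\|q\|^2-3\cdot16^m\big(\|b\|^2+\|b'\|^2\big).
\end{align*}
This proves \eqref{block}.

\step{5}{Failure of subnormality}
Every subnormal operator $S$ satisfies, for $f,v\in\Dinf(S)$,
\begin{equation}\label{three}
\begin{split}
|\is{S^3f}{v}|\Le{}&(2\tau)^{3/2}\|f\|\|v\|\\
&+2\|Sf\|\big(\|S^2v\|^2-2\tau\|Sv\|^2+\tau^2\|v\|^2\big)^{1/2}.
\end{split}
\end{equation}
Indeed, let $N$ be a normal extension of $S$, and let $E$ be its
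spectral projection for the disc $|z|^2\Le2\tau$. Then
$|\is{N^3f}{Ev}|\Le(2\tau)^{3/2}\|f\|\|v\|$. Off this disc we have
$|z|^2\Le2(|z|^2-\tau)$, whence
\[
|\is{N^3f}{(I-E)v}|\Le\|Nf\|\,\|N^{*2}(I-E)v\|
\Le2\|Nf\|\,\|(N^*N-\tau I)v\| .
\]

Now take $S=C_\phi$, $f=\chi_{\{y_{-3}\}}$ and $v=\chi_{\{y_0\}}$, so
that $\is{S^3f}{v}=\|v\|^2$. Keep $\tau$ fixed and let $R\to\infty$ and
$\eta\to0$. By \eqref{pathm} and \eqref{omm},
\[
\|S^nv\|^2=\eps\tau^n+R^{n-5/2}\int t^n\D\beta+3^n\eta\mu_0(y_0)
\longrightarrow\eps\tau^n,\quad n=0,1,2 .
\]
So the expression under the square root in \eqref{three} tends to $0$.
The equality $y_l=y_{-3}$ is possible only for $l<0$. Hence, by
\eqref{pathm}, the contribution of $R^{-5/2}\yb[\beta_R]$ to $\|f\|^2$
and to $\|Sf\|^2$ tends to $0$. Therefore $\|Sf\|$ stays bounded and
$\limsup\|f\|^2\Le K$, where $K=\yb'[\beta+\beta_{1024}](y_{-3})$ does
not depend on $\tau$. In the limit, \eqref{three} would give
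$\eps\Le8K\tau^3$, that is, $1\Le6144K\tau$. If $\tau$ is small enough
to violate this, then $C_\phi$ is not subnormal for large $R$ and small
$\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Proposition~\ref{fork} covers the graphs with two incomparable
vertices. Assume that there are none. The nonperiodic points in a fiber
of $\phi$ are pairwise incomparable, so each fiber contains at most one
of them. If $\phi$ has no periodic points, it is therefore bijective,
and $\gcal$ is the two-sided infinite line.

Otherwise the periodic points form a single circuit. Two nonperiodic
points mapped into the circuit would be incomparable, so there is at
most one such point. Moreover, each nonperiodic point has exactly one
preimage. Thus $\gcal$ is a circuit or one of the graphs
$\gcal_{1,\kappa}$. On a circuit, on the line and on $\gcal_{1,0}$, the
moment property implies subnormality by the results quoted after
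Theorem~\ref{all}. The graphs $\gcal_{1,\kappa}$ with $\kappa\Ge1$ are
covered by Theorems~\ref{main}, \ref{two} and~\ref{order}.
\end{proof}

\subsection{The growth threshold}\label{sec:growth}
\begin{proof}[Proof of Theorem~\ref{growth}]
(i) Carry out the constructions above with the measure $\beta$ attached
to $\{M_n\}$. By \eqref{masses}, \eqref{pathm} and \eqref{omm}, in each
of them $\mu(\phi^{-n}(\{x\}))$ is bounded by a finite linear
combination of geometric sequences and of sequences
$\int t^{n+l}\D\beta_R$, with $l$ and $R$ independent of $n$. All of
these are $O(M_n)$, by \eqref{up} and because $M_{n+1}/M_n\to\infty$.

(ii) Let $\nu^x$ be a measure on $[0,\infty)$ with the moments
$\mu(\phi^{-n}(\{x\}))$. By \eqref{bound}, this sequence satisfies the
Carleman condition. So does its shift, because $\sum b_n<\infty$ with
$b_n\Ge0$ implies
$\sum b_n^{n/(n+1)}\Le\sum(2b_n+2^{-n})<\infty$. The shifted sequence
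is therefore determinate. Both $t\D\nu^x(t)$ and
$\sum_{y\in\phi^{-1}(\{x\})}\nu^y$ represent it, so these two measures
are equal. This equality is the consistency condition for the
probability measures $\nu^x/\mu(x)$. By \cite[Theorem~3.1.3]{BJJS17}, a
densely defined composition operator with a surjective symbol that
admits such a family is subnormal.
\end{proof}

\end{document}
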